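\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Optimal dimension expanders via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We construct explicit dimension expanders attaining the expansion coefficient that is optimal over algebraically closed fields. We show that this coefficient is attained in all dimensions over every field other than $\mathbb{F}_2$, and that it cannot be improved over the reals.
\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}\label{introduction}
Fix a field $F$ and an integer $k\geq 2$. Linear operators $T_1,\ldots,T_k$ on an $n$-dimensional $F$-vector space form an $\varepsilon$-expander if
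$$\dim(U+T_1U+\ldots+T_kU)\geq(1+\varepsilon)\dim U$$
for every subspace $U$ of dimension at most $n/2$. Explicit families, for suitable $k$ and a small fixed $\varepsilon$, are constructed in \cite{LZ} in characteristic zero, and in \cite{B,BY} over any field. For algebraically closed $F$, Reineke \cite{R1} showed that $\varepsilon$-expanders exist in all dimensions exactly when $\varepsilon$ is at most
$$\varepsilon_k=(k+1-\sqrt{k^2-2k+5})/2.$$
His proof is non-constructive, and he asked whether the known explicit families reach this value. Over finite fields, Jezernik and Reineke \cite{JR} proved that random tuples reach every $\varepsilon<\varepsilon_k$ for large $n$, and reach $\varepsilon_k$ along a set of dimensions of density one. The strongest explicit construction we know of is that of \cite{GRX}, improving on \cite{FG}. Over finite fields of size $\Omega(n)$, it expands small subspaces by a factor $(1-\eta)m$ using $m$ maps, for $m$ large in terms of $\eta$.\\[1ex]
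We show that the exact optimum is attained, for every $k$ and $n$, by powers of companion matrices.

\begin{theorem}\label{thmmain} Let $n\geq 1$, and define $p_0,\ldots,p_k\in F[x]$ in one of the following ways:
\begin{enumerate}
\item[(A)] $p_j=\prod_{i=0}^{n-1}(x-\gamma^{jn+i})$, where $\gamma\in F^*$ has order at least $(k+1)n$;
\item[(B)] $p_j=(x-a_j)^n$, where $a_0,\ldots,a_k\in F^*$ are distinct, and the characteristic of $F$ is zero or at least $2n$.
\end{enumerate}
Let $C_j$ be the companion matrix of $p_j$. Then the operators $T_j=C_0^{-n}C_j^n$, for $1\leq j\leq k$, form an $\varepsilon_k$-expander over $F$ and over all its extensions. Moreover, every subspace $U$, of any dimension $u$, satisfies
$$\dim(U+\sum_{j=1}^kT_jU)\geq\left\lceil\frac{(k+1)u+n-\sqrt{((k+1)u-n)^2+4u(n-u)}}{2}\right\rceil.$$
Over an algebraically closed field, no tuple satisfies a better bound for any $u$.
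\end{theorem}

Choice (A) is available whenever $|F|>(k+1)n$, in particular over every infinite field. Smaller fields are covered by a non-constructive argument.

\begin{theorem}\label{thmfields} Over every field $F\not=\mathbb{F}_2$, there exist $\varepsilon_k$-expanders in all dimensions. Over $\mathbb{F}_2$, they exist in all but $O(\log t)$ of the dimensions $n\leq t$; for $k=2$, they exist for every large $n$ that is not twice a Fibonacci number of even index.
\end{theorem}

For $F\not=\mathbb{F}_3$, the finite field case is a short refinement of the count in \cite{JR}. For $\mathbb{F}_3$, that count fails in infinitely many dimensions, and we use a different random model. We also extend the converse part of Reineke's theorem.

\begin{theorem}\label{thmupper} Over $\mathbb{R}$, there exist $\varepsilon$-expanders in all dimensions if and only if $\varepsilon\leq\varepsilon_k$. Over any field, their existence in all dimensions forces $\varepsilon\leq 1-1/k$, a number which exceeds $\varepsilon_k$ by less than $1/(k(k-1))$.
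\end{theorem}

We do not settle the exceptional dimensions over $\mathbb{F}_2$, nor whether $\varepsilon_k$ is an upper bound over every field.\\[1ex]
To prove Theorem \ref{thmmain}, we attach to each subrepresentation of a certain Kronecker representation a non-zero polynomial. After its forced zeroes are removed, the degree that remains is bounded by the Euler form. Counting zeroes of Wronskians in this way goes back to Eisenbud and Harris \cite{EH}, and the folded Wronskian used in case (A) was applied to subspace designs by Guruswami and Kopparty \cite{GK}; see also \cite{BCDZ}. What is new here is the choice of representation, for which the count loses nothing.\\[1ex]
Section \ref{quivers} collects the facts on quivers that we need. The Wronskian argument is given in Section \ref{wronski} and applied to expanders in Section \ref{expanders}. Sections \ref{finite} and \ref{upper} prove Theorems \ref{thmfields} and \ref{thmupper}. In Section \ref{further}, we construct explicit optimal representations of arbitrary quivers in characteristic zero.

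\section{Recollections on quiver representations}\label{quivers}
Let $Q$ be a finite quiver with vertex set $Q_0$, arrow set $Q_1$ and Euler form
$$\langle{\bf d},{\bf e}\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j.$$
Let $R_{\bf d}$ be the affine space of representations of dimension vector ${\bf d}$ over an algebraically closed field. We write ${\bf e}\hookrightarrow{\bf d}$ if all of them have a subrepresentation of dimension vector ${\bf e}$.\\[1ex]
We recall the geometry behind this relation from \cite{S,CB}. The product of Grassmannians $G=\prod_i{\rm Gr}_{e_i}(F^{d_i})$ carries tautological subbundles $\mathcal{U}_i$ and quotient bundles $\mathcal{Q}_i$. Each $M\in R_{\bf d}$ defines a section of
$$\mathcal{E}=\bigoplus_{\alpha:i\rightarrow j}{\rm Hom}(\mathcal{U}_i,\mathcal{Q}_j),$$
whose zero set ${\rm Gr}_{\bf e}(M)$ consists of the subrepresentations of dimension vector ${\bf e}$. These sections generate $\mathcal{E}$. Hence the pairs $(M,U)$ with $U\in{\rm Gr}_{\bf e}(M)$ form an irreducible variety of dimension $\dim R_{\bf d}+\langle{\bf e},{\bf d}-{\bf e}\rangle$, which is proper over $R_{\bf d}$.\\[1ex]
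Let $K(m)$ be the quiver with $m\geq2$ arrows from a vertex $1$ to a vertex $2$, so that
$$\langle{\bf e},{\bf d}-{\bf e}\rangle=e_1(d_1-e_1)+e_2(d_2-e_2)-me_1(d_2-e_2).$$
As a polynomial in $e_2$, this has the smaller root
$$c_{\bf d}(e_1)=\left(me_1+d_2-\sqrt{(me_1-d_2)^2+4e_1(d_1-e_1)}\right)/2.$$

\begin{theorem}[{\cite[Proposition 3.4]{R1}}]\label{generalsub} Let ${\bf e}\leq{\bf d}$ be dimension vectors for $K(m)$ with $\langle{\bf d},{\bf d}\rangle\leq0$. Then the conditions ${\bf e}\hookrightarrow{\bf d}$, $\langle{\bf e},{\bf d}-{\bf e}\rangle\geq0$ and $e_2\geq c_{\bf d}(e_1)$ are equivalent.
\end{theorem}

For expanders we take $m=k+1$, and put
$$\kappa=1+\varepsilon_k,\qquad\lambda=k-\varepsilon_k=1/(1-\varepsilon_k),\qquad\nu=\lambda-1.$$
These numbers are irrational and satisfy
$$\kappa+\lambda=m,\qquad\kappa\lambda=1+2\nu,\qquad\kappa<\lambda,\qquad k-1<\lambda<k,\qquad\nu>0.6.$$
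For ${\bf d}=(n,n)$ and ${\bf e}=(u,n-y)$, we write
$$E_n(u,y)=\langle{\bf e},{\bf d}-{\bf e}\rangle=u(n-u)+y(n-y)-muy.$$
We also use the quadratic form
$$\Delta(t,y)=y^2+(k-1)ty-t^2=(y-t/\lambda)(y+\lambda t)=-E_{2t}(t,y).$$

\begin{lemma}\label{numerical} Let $u$ and $t$ be integers.
\begin{enumerate}
\item If $1\leq u\leq n/2$ and $r=\lfloor\varepsilon_ku\rfloor$, then
$$E_n(u,n-u-r)=-\Delta(u,u-r)-(n-2u)((k-1)u-r)\leq-1-(n-2u),$$
and $(k-1)u-r>\nu u$.
\item If $0\leq t\leq n/2$ and $y=\lfloor t/\lambda\rfloor+1$, then
$$E_n(n-t,y)=-\Delta(t,y)-(n-2t)(ky-t)\leq-1-(n-2t).$$
\end{enumerate}
\end{lemma}

\begin{proof} Both identities follow by expanding; the first is also in \cite{JR}. Since $u-r>u/\lambda$ and $y>t/\lambda$, the two values of $\Delta$ are positive integers. So are $(k-1)u-r>(k-1-\varepsilon_k)u=\nu u$ and $ky-t$.
\end{proof}

In a representation $f_0,\ldots,f_k$ of $K(k+1)$ of dimension vector $(n,n)$, we call a subrepresentation {\it bad} if its dimension vector is $(u,u+\lfloor\varepsilon_ku\rfloor)$ for some $1\leq u\leq n/2$. The second subspace of a subrepresentation can always be enlarged. Thus, if $f_0$ is invertible, the operators $f_0^{-1}f_j$ form an $\varepsilon_k$-expander if and only if there is no bad subrepresentation.

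\section{Explicit representations of generalized Kronecker quivers}\label{wronski}
Let $P_N$ be the space of polynomials of degree less than $N$ over $F$, and let $Z\subset P_N$ be a subspace with basis $z_1,\ldots,z_s$. The non-zero elements of $Z$ have exactly $s$ different degrees $n_1,\ldots,n_s$, and exactly $s$ different vanishing orders $o_1(a),\ldots,o_s(a)$ at any $a\in F$. The Wronskian and the folded Wronskian of $Z$ are
$$W_Z=\det\big(z_l^{(i)}(x)\big),\qquad W_Z^\gamma=\det\big(z_l(\gamma^ix)\big)\qquad(0\leq i<s,\ 1\leq l\leq s).$$
Up to a non-zero scalar, they do not depend on the basis. The following is standard.

\begin{lemma}\label{wronskian} \begin{enumerate}
\item If the characteristic of $F$ is zero or at least $N$, then $W_Z$ is non-zero of degree $\sum_ln_l-\binom{s}{2}$, and vanishes at $a$ to order at least $\sum_lo_l(a)-\binom{s}{2}$.
\item If $\gamma$ has order at least $N$, then $W_Z^\gamma$ is non-zero of degree $\sum_ln_l$, and vanishes at $0$ to order at least $\sum_lo_l(0)$.
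\end{enumerate}
\end{lemma}

\begin{proof} Choose monic $z_l$ of degree $n_l$. The coefficient in the stated top degree is then the Vandermonde determinant of the $n_l$, respectively of the $\gamma^{n_l}$, and this is non-zero. For the vanishing orders, choose $z_l$ of order $o_l(a)$ and expand the determinant.
\end{proof}

Now fix $m\geq 2$ and ${\bf d}=(d_1,d_2)$ with $d_1,d_2\geq1$. Put $N=d_1+d_2$ and $D=\max(d_1,d_2)$. For $0\leq j<m$, we define $p_j$ in one of two ways:
\begin{enumerate}
\item[(A)] $p_j=\prod_{i=0}^{d_2-1}(x-\gamma^{jD+i})$, where $\gamma\in F^*$ has order at least $mD$;
\item[(B)] $p_j=(x-a_j)^{d_2}$, where the $a_j\in F^*$ are distinct, and the characteristic of $F$ is zero or at least $N$.
\end{enumerate}
Let $M_{\bf d}$ be the representation of $K(m)$ given by the maps
$$f_j:P_{d_1}\rightarrow P_{d_2},\qquad f_j(g)=\mbox{the remainder of }x^{d_2}g\mbox{ on division by }p_j.$$
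Since $x$ is invertible modulo $p_j$, the map $f_j$ is injective if $d_1\leq d_2$ and surjective if $d_1\geq d_2$.

\begin{proposition}\label{propmain} If $M_{\bf d}$ has a subrepresentation of dimension vector ${\bf e}$, then $\langle{\bf e},{\bf d}-{\bf e}\rangle\geq0$.
\end{proposition}

\begin{proof} Let $(U_1,U_2)$ be such a subrepresentation. We may assume $e_1>0$ and $e_2<d_2$, as the claim is otherwise trivial. Consider the subspace
$$Z=U_2\oplus x^{d_2}U_1\subset P_N$$
of dimension $s=e_1+e_2$. Let $W=W_Z^\gamma$ in case (A) and $W=W_Z$ in case (B). By Lemma \ref{wronskian}, we have $W\not=0$. We count the roots of $W$ in $F^*$, with multiplicities, in two ways.\\[1ex]
Among the degrees occurring in $Z$, there are $e_2$ below $d_2$, and the other $e_1$ are below $N$. Among the vanishing orders at $0$, there are $e_1$ which are at least $d_2$. Hence
$$\sum_ln_l\leq e_2(d_2-1)-\binom{e_2}{2}+e_1(N-1)-\binom{e_1}{2},\qquad\sum_lo_l(0)\geq\binom{e_2}{2}+e_1d_2+\binom{e_1}{2}.$$
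Subtracting, we see from Lemma \ref{wronskian} that $W$ has at most
$$e_1(d_1-e_1)+e_2(d_2-e_2)$$
roots in $F^*$. It remains to exhibit $me_1(d_2-e_2)$ such roots. For each $j$, the polynomials $x^{d_2}g-f_j(g)$ with $g\in U_1$ form an $e_1$-dimensional subspace $Z_j\subset Z$ consisting of multiples of $p_j$.\\[1ex]
In case (B), it follows that $e_1$ of the vanishing orders at $a_j$ are at least $d_2$. So $W$ vanishes at each $a_j$ to order at least
$$\binom{e_2}{2}+e_1d_2+\binom{e_1}{2}-\binom{s}{2}=e_1(d_2-e_2),$$
as required.\\[1ex]
In case (A), extend a basis of $Z_j$ to a basis of $Z$, and evaluate the matrix defining $W$ at $x=\gamma^{jD+t}$, for an integer $t$ with $-e_1<t<d_2-e_2$. The $e_1$ columns belonging to $Z_j$ vanish in all rows $i$ such that $0\leq t+i<d_2$. The number of these rows is
$$h=\min(s,\,d_2,\,s+t,\,d_2-t).$$
So these columns have rank at most $s-h$, and the matrix has corank at least
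$$h-e_2=\min(e_1,\,d_2-e_2,\,e_1+t,\,d_2-e_2-t).$$
The determinant of a polynomial matrix vanishes at a point to order at least the corank there. The last minimum counts the pairs $(i,i')$ with $0\leq i<e_1$, $0\leq i'<d_2-e_2$ and $i'-i=t$. Summing over $t$, we obtain $e_1(d_2-e_2)$ roots for each $j$.\\[1ex]
Finally, the points $\gamma^{jD+t}$ used here are pairwise distinct. Indeed, since $f_0$ has maximal rank, we have $e_1\leq e_2$ if $d_1\leq d_2$, and $d_2-e_2\leq d_1-e_1$ if $d_1\geq d_2$. In both cases $e_1+d_2-e_2\leq D$. So $t$ ranges over fewer than $D$ consecutive integers, while $\gamma$ has order at least $mD$.
\end{proof}

The usual estimate for subspace designs only uses the points where $h=s$. There are none once $e_1+e_2>d_2$, so the partial vanishing is essential here.

\section{Application to dimension expanders}\label{expanders}
Conditions (A) and (B) are preserved by field extensions. So Proposition \ref{propmain} and Theorem \ref{generalsub} give:

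\begin{corollary}\label{corgeneral} Assume $\langle{\bf d},{\bf d}\rangle\leq0$. Over any extension of $F$, every subspace $U\subset P_{d_1}$ satisfies
$$\dim\sum_{j=0}^{m-1}f_j(U)\geq\lceil c_{\bf d}(\dim U)\rceil.$$
Over an algebraically closed field, every representation of dimension vector ${\bf d}$ has, for each $u\leq d_1$, a subrepresentation of dimension vector $(u,\lceil c_{\bf d}(u)\rceil)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmmain}] Take $m=k+1$ and ${\bf d}=(n,n)$. Then $f_j$ is multiplication by $x^n$ on $F[x]/(p_j)$, so its matrix in the monomial basis is $C_j^n$. By Proposition \ref{propmain} and Lemma \ref{numerical}(1), there is no bad subrepresentation over any extension of $F$. The remaining claims are Corollary \ref{corgeneral}.
\end{proof}

Corollary \ref{corgeneral} also makes the optimal unbalanced expander representations of \cite[Theorem 4.3]{R1} explicit. For comparison with \cite{GRX}, note that for $e_1>0$ and $e_2<d_2$, Proposition \ref{propmain} reads
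$$e_2/e_1\geq m-(d_1-e_1)/(d_2-e_2).$$
For ${\bf d}=(n,n)$ and any $0<\eta<1$, we thus obtain
$$\dim\sum_{j=0}^{m-1}C_j^nU\geq\min\Big(\eta n,\ \Big(m-\frac{1}{1-\eta}\Big)\dim U\Big).$$
The loss against the trivial upper bound $m$ for the expansion factor is therefore an additive constant, independent of $m$.

\section{Small finite fields}\label{finite}
By Theorem \ref{thmmain}, it suffices to prove Theorem \ref{thmfields} for $F=\mathbb{F}_q$. Put $\pi_j=\prod_{i=1}^j(1-q^{-i})$ and $B_q=\prod_{i\geq1}(1-q^{-i})^{-1}$. Then $B_q$ decreases with $q$, and
$$B_2^2<12,\qquad B_3<1.786,\qquad B_4<1.453,\qquad B_9<1.141.$$
We begin with the count of \cite{JR}. For $1\leq u\leq n/2$, let $r=\lfloor\varepsilon_ku\rfloor$ and $y=n-u-r$. The number of flags $U_1\subset U_2\subset F^n$ of dimensions $u$ and $u+r$ is $q^{ur+uy+ry}\pi_n/(\pi_u\pi_r\pi_y)$. A uniformly random operator maps $U_1$ into $U_2$ with probability $q^{-uy}$. So a random $k$-tuple fails to be an $\varepsilon_k$-expander with probability at most
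\begin{equation}\label{firstmoment}
S=\sum_{1\leq u\leq n/2}\frac{q^{E_n(u,y)}}{\pi_r\pi_y}\leq B_q^2\sum_{1\leq u\leq n/2}q^{E_n(u,y)}.
\end{equation}
For even $n=2N$, we write $y_0=\lceil N/\lambda\rceil$ and $\Delta_0=\Delta(N,y_0)$. The term $u=N$ then has $y=y_0$ and exponent $-\Delta_0$.

\begin{lemma}\label{plain} We have $S<1$ in each of the following cases:
\begin{enumerate}
\item $q\geq4$;
\item $q=3$, unless $n$ is even, $\Delta_0=1$ and $y_0\geq5$;
\item $q=2$ and $n$ is large, unless $n$ is even and $\Delta_0\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof} We use Lemma \ref{numerical}(1). For $q\geq4$, it gives $S\leq B_q^2q^{-1}/(1-q^{-2})<0.57$.\\[1ex]
For $q=3$, it gives $S\leq B_3^2/8<0.4$ if $n$ is odd, and $S\leq B_3^2(1/9+1/24)<0.5$ if $\Delta_0\geq2$. The equation $\Delta_0=1$ reads $N(N-(k-1)y_0)=y_0^2-1$. For $y_0\leq4$, its only solutions are $y_0=1$, $N=k-1$ and $y_0=2$, $N=3$, $k=2$. In both cases, the term $u=N$ has $\min(r,y)\leq1$, so it is at most $B_3/2<0.9$. The other terms add up to less than $0.02$. Indeed, for $k\geq3$ we have $(k-1)u-r\geq2$, so they contribute at most $B_3^2/240$; and for $k=2$, $N=3$, their exponents are $-5$ and $-8$.\\[1ex]
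For $q=2$, the terms with $u<n/2$ have exponent at most $-\nu u(n-2u)\leq-\nu(n-1)/2$, so their sum tends to zero. The term $u=n/2$ is less than $12/16$ if $\Delta_0\geq4$.
\end{proof}

In the case left open for $q=3$, the term $u=N$ of (\ref{firstmoment}) is close to $B_3^2/3>1$ for large $N$. We therefore pass to a model in which bad subrepresentations come in groups of four.

\begin{proposition}\label{three} Let $F=\mathbb{F}_3$ and $n=2N$, with $\Delta_0=1$ and $y_0\geq5$. Then there exists an $\varepsilon_k$-expander of dimension $n$.
\end{proposition}

\begin{proof} From $\Delta_0=1$ we get $N^2\geq24+5N$, so $N\geq8$. Let $L=\mathbb{F}_9=F(\omega)$, and let $f_0,\ldots,f_k$ be independent uniformly random $L$-linear operators on $L^N$. We view them as a representation $M$ both over $L$ and over $F$. Call $M$ {\it good} if $f_0$ is invertible and the $L$-dimension vector of every $L$-subrepresentation satisfies
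\begin{enumerate}
\item[(i)] $e_2\geq\kappa e_1$ if $e_1\leq N/2$;
\item[(ii)] $N-e_1\geq\lambda(N-e_2)$ if $e_1\geq N/2$.
\end{enumerate}
The expected number of $L$-subrepresentations of dimension vector $(u,N-y)$ is at most $B_9^2\,9^{E_N(u,y)}$. By the two parts of Lemma \ref{numerical}, each of (i) and (ii) thus fails with probability at most $B_9^2\cdot\frac{1}{9}\cdot\frac{81}{80}<0.147$. The operator $f_0$ is singular with probability less than $1/8$. So $M$ is good with probability greater than $0.58$. It suffices to show that $M$ is good and has a bad $F$-subrepresentation with probability less than $0.58$.\\[1ex]
For an $F$-subspace $X\subset L^N$, the spaces $X^-=X\cap\omega X$ and $X^+=X+\omega X$ are $L$-subspaces, with $\dim_LX^-+\dim_LX^+=\dim_FX$. We define the type of a pair $(U_1,U_2)$ of $F$-subspaces by
$$u=\dim_FU_1,\qquad y={\rm codim}_FU_2,\qquad a=\dim_LU_1^-,\qquad b={\rm codim}_LU_2^+.$$
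Then $\dim_LU_1^+=u-a$ and $\dim_LU_2^-=N-y+b$. The space $U_1$ is the sum of $U_1^-$ and the $F$-span of $z=u-2a$ vectors which are $L$-independent modulo $U_1^-$. So the number of choices for $U_1$ is at most
$$B_9\,9^{a(N-a)}\cdot B_3\,9^{(N-a)z}3^{-z^2}=B_3B_9\,3^{u(n-u)-2a(N-u+a)}.$$
By duality, the same bound with $(y,b)$ in place of $(u,a)$ holds for $U_2$. An $L$-linear operator maps $U_1$ into $U_2$ if and only if it maps $U_1^-$ into $U_2^-$ and the $z$ vectors into $U_2$. These are $2a(y-b)+zy=uy-2ab$ independent conditions over $F$. Hence the expected number of $F$-subrepresentations of a given type is at most $4.16\cdot3^{E_n(u,y)-2H}$, where
$$H=a(N-u+a)+b(N-y+b)-mab.$$
Now let $M$ be good, and let $U$ be a bad $F$-subrepresentation. Then $U^-$ and $U^+$ are $L$-subrepresentations. Since $a\leq N/2$, condition (i) applies to $U^-$. As $U$ is bad, $U^+$ must then violate the inequality in (i), so (ii) applies to it. Thus
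\begin{equation}\label{allowed}
N-y+b\geq\kappa a,\qquad u-a>N/2\geq a,\qquad N-u+a\geq\lambda b.
\end{equation}
In particular,
$$H=a(N-u+a-\lambda b)+b(N-y+b-\kappa a)\geq0.$$
Moreover $U_1^-\not=U_1^+$, so multiplication by $L^*/F^*$ produces four distinct bad subrepresentations of the same type. The probability in question is therefore at most
$$1.04\sum3^{E_n(u,y)-2H},$$
where we sum over the triples $(u,a,b)$ with $u\leq N$ that satisfy (\ref{allowed}) for $y=n-u-\lfloor\varepsilon_ku\rfloor$.\\[1ex]
There are at most $(N+1)^3/8$ such triples with $u<N$, since $N/2<u<N$ and $a,b<N/2$. By Lemma \ref{numerical}(1), each has exponent at most $-1-2\nu u(N-u)\leq-1-1.2(N-1)$. As $N\geq8$, they contribute less than $0.01$ to the sum.\\[1ex]
For $u=N$, we have $y=y_0$ and $E_n(u,y)=-1$, and (\ref{allowed}) gives $\lambda b\leq a<N/2$. So $b<y/2$ and $b<N/3$. From $\Delta_0=1$ we get $\lambda y-N=\lambda/(y+\lambda N)<1/N$, that is, $N-y>\nu y-1/N$. Consequently
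$$H=(a-\kappa b)(a-\lambda b)+b(N-y-2\nu b)\geq(a-\lambda b)^2+\nu b(y-2b)-b/N.$$
For $1\leq b\leq(y-1)/2$, we have $b(y-2b)\geq(y-1)/2$. For fixed $b$, we have $\sum_{a\geq\lambda b}9^{-(a-\lambda b)^2}\leq\sum_{i\geq0}9^{-i^2}<1.12$. Since $y\geq5$, the terms with $u=N$ contribute at most
$$\frac{1.12}{3}\Big(1+\frac{y-1}{2}\cdot9^{1/3-0.3(y-1)}\Big)\leq\frac{1.12\cdot1.3}{3}<0.49.$$
The probability is thus less than $1.04\cdot0.5=0.52$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfields}] Theorem \ref{thmmain}, Lemma \ref{plain} and Proposition \ref{three} cover all fields other than $\mathbb{F}_2$. Over $\mathbb{F}_2$, a large exceptional dimension $n=2N$ gives a positive solution of one of the Pell-type equations $\Delta(N,y)=1,2,3$. These have $O(\log t)$ positive solutions with $N\leq t$. For $k=2$, the values $2$ and $3$ are excluded modulo $5$, and the positive solutions of $y^2+Ny-N^2=1$ are the pairs of consecutive Fibonacci numbers in which $N$ has even index.
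\end{proof}

\section{Upper bounds}\label{upper}
Over the reals, we use the doubling principle of real enumerative geometry, as developed in \cite{FM}. It rests on the following classical fact. There is a degree-doubling ring isomorphism
$$H^*({\rm Gr}_e(\mathbb{C}^d);\mathbb{Q})\rightarrow H^*({\rm Gr}_{2e}(\mathbb{R}^{2d});\mathbb{Q})$$
taking the Chern classes of the two tautological bundles to the corresponding Pontryagin classes.

\begin{proposition}\label{real} If ${\bf e}\hookrightarrow{\bf d}$ over $\mathbb{C}$, then every real representation of dimension vector $2{\bf d}$ has a subrepresentation of dimension vector $2{\bf e}$.
\end{proposition}

\begin{proof} Over $\mathbb{C}$, a general representation defines a section of $\mathcal{E}$ that is transversal to the zero section and has non-empty zero set. As $G$ is projective, the top Chern class of $\mathcal{E}$ is non-zero in rational cohomology. In terms of the Chern roots $\xi_{i,s}$ of $\mathcal{U}_i$ and $\zeta_{j,t}$ of $\mathcal{Q}_j$, this class is $\prod_{\alpha:i\rightarrow j}\prod_{s,t}(\zeta_{j,t}-\xi_{i,s})$.\\[1ex]
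Let $\mathcal{E}_{\mathbb{R}}$ be the analogous bundle on $G_{\mathbb{R}}=\prod_i{\rm Gr}_{2e_i}(\mathbb{R}^{2d_i})$. We pull it back to the finite cover of $G_{\mathbb{R}}$ on which all tautological bundles are oriented; this is injective on rational cohomology. The tensor product of two oriented plane bundles with Euler classes $\xi$ and $\zeta$ has Euler class $\pm(\zeta+\xi)(\zeta-\xi)$. By the splitting principle, the Euler class of $\mathcal{E}_{\mathbb{R}}$ is therefore
$$\pm\prod_{\alpha:i\rightarrow j}\prod_{s,t}(\zeta_{j,t}^2-\xi_{i,s}^2),$$
where the squares are now the Pontryagin roots. Up to sign, this is the image of the top Chern class of $\mathcal{E}$ under the above isomorphisms, so it is non-zero. Hence every section of $\mathcal{E}_{\mathbb{R}}$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}] Existence over $\mathbb{R}$ is part of Theorem \ref{thmmain}. For the converse, let ${\bf d}=(2t,2t)$ and ${\bf e}=(t,\lceil\kappa t\rceil)$. Then $y=2t-\lceil\kappa t\rceil$ lies in $[0,t/\lambda]$, so $\langle{\bf e},{\bf d}-{\bf e}\rangle=-\Delta(t,y)\geq0$. By Theorem \ref{generalsub} and Proposition \ref{real}, any $k$ operators on $\mathbb{R}^{4t}$ expand some subspace of dimension $2t$ to dimension at most $2\lceil\kappa t\rceil$. Letting $t$ grow gives $\varepsilon\leq\varepsilon_k$.\\[1ex]
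Now let $F$ be arbitrary, and let $T_1,\ldots,T_k$ act on $V=F^n$ with $n=2(ky+1)$. There is a $y$-dimensional subspace $Y\subset V^*$ with $\dim(Y+T_1^*Y)\leq y+1$. To find it, start from zero and repeatedly replace $Y$ by $Y+T_1^*Y$, adding an arbitrary new vector instead whenever $Y$ is invariant. The space $Y+\sum_jT_j^*Y$ has dimension at most $ky+1=n/2$, so its annihilator contains a subspace $U$ of dimension $n/2$. Then $U+\sum_jT_jU$ is annihilated by $Y$, whence $1+\varepsilon\leq2(n-y)/n$. Letting $y$ grow gives $\varepsilon\leq1-1/k$. Finally, $\varepsilon_k=1-1/\lambda>1-1/(k-1)$.
\end{proof}

\section{Generalizations}\label{further}
It is shown in \cite{R2} that every wild quiver has uniform expander representations, again non-constructively and over algebraically closed fields. In characteristic zero, Wronskians make this explicit as well. The argument is a $p$-adic variant of the method of limit linear series \cite{EH2}.\\[1ex]
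Let $Q$ be a finite quiver with a dimension vector ${\bf d}$. Choose a prime $p\geq2|Q_1|$ with $p\geq d_i$ for all $i$. Choose integers $a_\alpha,b_\alpha$ for $\alpha\in Q_1$, all distinct modulo $p$. We define a representation $M$ over $\mathbb{Q}$ by $M_i=P_{d_i}$ and, for $\alpha:i\rightarrow j$ and $0\leq l<d_i$,
$$f_\alpha\big((x-a_\alpha)^l\big)=\begin{cases}p^l(x-b_\alpha)^{d_j-1-l}&\mbox{if }l<d_j,\\0&\mbox{otherwise.}\end{cases}$$

\begin{theorem}\label{thmquiver} If $M$ has a subrepresentation of dimension vector ${\bf e}$ over some field of characteristic zero, then ${\bf e}\hookrightarrow{\bf d}$ over $\mathbb{C}$.
\end{theorem}

\begin{proof} By the Nullstellensatz, we can work over $\overline{\mathbb{Q}}_p$ throughout. Let $\mathcal{O}$ be its valuation ring. For a finite-dimensional space $X$ of polynomials, let $\overline{X}$ be the reduction of $X\cap\mathcal{O}[x]$ to $\overline{\mathbb{F}}_p[x]$. It has the same dimension as $X$, and $W_{\overline{X}}$ is the reduction of $W_X$, formed with a basis of $X\cap\mathcal{O}[x]$.\\[1ex]
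Let $U\in{\rm Gr}_{\bf e}(M)$, and fix an arrow $\alpha:i\rightarrow j$. Let $s_1<\ldots<s_{e_i}$ be the vanishing orders of $\overline{U}_i$ at $a_\alpha$, and let $t_1>\ldots>t_{e_j}$ be those of $\overline{U}_j$ at $b_\alpha$. We claim that $s_h<d_j$ implies $h\leq e_j$ and $s_h+t_h\geq d_j-1$.\\[1ex]
Let $X\subset U_i$ be spanned by lifts of elements of $\overline{U}_i$ of orders $s_1,\ldots,s_h$. Up to a scalar, any non-zero $g\in X$ has the form $\sum_lc_l(x-a_\alpha)^l$, with all $c_l\in\mathcal{O}$ and with $c_s$ a unit for some $s\leq s_h$. The coefficients of $f_\alpha(g)$ are the $c_lp^l$ for $l<d_j$. So $f_\alpha(g)\not=0$, and the minimal valuation of its coefficients is attained only for $l\leq s$. Thus $\overline{f_\alpha(X)}$ is an $h$-dimensional subspace of $\overline{U}_j$ whose elements vanish at $b_\alpha$ to order at least $d_j-1-s_h$. This proves the claim.\\[1ex]
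By Lemma \ref{wronskian}(1), the orders of $W_{\overline{U}_i}$ at $a_\alpha$ and of $W_{\overline{U}_j}$ at $b_\alpha$ add up to at least
$$\sum_{h=1}^{e_i}(s_h-h+1)+\sum_{h=1}^{e_j}(t_h-e_j+h),$$
where all summands are non-negative. Let $h_0\leq e_j$ be the number of $h$ with $s_h<d_j$. For $h\leq h_0$, the two $h$-th summands add up to at least $d_j-e_j$, by the claim. For $h>h_0$, we have $s_h-h+1\geq d_j-h_0\geq d_j-e_j$. So the total is at least $e_i(d_j-e_j)$.\\[1ex]
The polynomial $\prod_iW_{\overline{U}_i}$ is non-zero of degree at most $\sum_ie_i(d_i-e_i)$, again by Lemma \ref{wronskian}(1). Put $\rho=\langle{\bf e},{\bf d}-{\bf e}\rangle$. We conclude that $\rho\geq0$, and that this polynomial has at most $\rho$ roots besides the $a_\alpha$ and $b_\alpha$. Choose $z_0,\ldots,z_\rho\in\mathcal{O}$ whose residues are distinct and differ from those of all $a_\alpha$ and $b_\alpha$. The $\rho+1$ equations $\prod_iW_{U_i}(z_l)=0$ are linear in the Segre--Pl\"ucker coordinates of $U\in G$, and they have no common solution on ${\rm Gr}_{\bf e}(M)$. Hence $\dim{\rm Gr}_{\bf e}(M)\leq\rho$.\\[1ex]
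The irreducible variety of pairs from Section \ref{quivers}, of dimension $\dim R_{\bf d}+\rho$, thus has a non-empty fibre of dimension at most $\rho$ over $R_{\bf d}$. So it dominates $R_{\bf d}$, and by properness it maps onto $R_{\bf d}$.
\end{proof}

Expansion in the sense of \cite{R2} only restricts the dimension vectors of subrepresentations. Therefore, whenever some complex representation of dimension vector ${\bf d}$ is a $(\delta,\varepsilon)$-expander for a given slope function, the integral representation $M$ is one too, over every field of characteristic zero.\\[1ex]
The following problems remain open.

\begin{question} Do $\varepsilon_k$-expanders exist over $\mathbb{F}_2$ in all dimensions? Can they be constructed explicitly over a fixed finite field? Is there a field over which some $\varepsilon>\varepsilon_k$ is attained in all dimensions?
\end{question}

\end{document}
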